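\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\B#1{\mathbf{#1}}
\def\F#1{\mathfrak{#1}}
\def\cT{\mathcal T}
\def\tp{{\mathsf T}}
\def\D{\,\mathrm{d}}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\adj}{adj}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[Linear spaces and Gram matrices]{Linear spaces on hypersurfaces with a prescribed discriminant, via Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Brandes gives a Hardy--Littlewood formula for the number of integral $m$-tuples of height at most $P$ and Gram determinant $b$ that span a linear space on a smooth hypersurface. We show that the theorem is false as stated, and give short proofs of corrected versions under a weaker condition on the number of variables. The formula holds for every fixed $b$ for which its main term is defined. Certain quadrics apart, it holds uniformly for $|b|\le P^{2m-\eta}$, and it holds uniformly for all $b$ once the main term is replaced by a sum over Gram matrices.
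\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $m\ge2$ and a smooth form $F\in\Z[x_1,\dots,x_s]$ of degree $d\ge 2$. For an $s\times m$ matrix $X$ with columns $\B x_1,\dots,\B x_m$ write
\[
F(X\B u)=\sum_{\B j}\Phi_{\B j}(X)\B u^{\B j},\qquad D(X)=\det(X^\tp X),
\]
where $\B u^{\B j}$ runs over the $r=\binom{m+d-1}{d}$ monomials of degree $d$ in $u_1,\dots,u_m$. The columns of $X$ span a linear space on the hypersurface $F=0$ exactly when $\Phi=(\Phi_{\B j})$ vanishes at $X$. Put $n=ms$ and
\[
N_m(P;b)=\#\{X\in\Z^{n}: |X|\le P,\ \Phi(X)=0,\ D(X)=b\}.
\]
The main theorem of Brandes \cite[Theorem 1.1]{Br} assumes that
\begin{equation}\label{old}
\begin{aligned}
s&>\max\{2^{d-1}(6m+3r+2)(d-1)+2^{2m}m,\\
&\hspace{18mm}2^{d-1}(d-1)(3r+2+2m(r+3)/d)\}&&\text{if } d>2m,\\
s&>2^{d-1}rd+2^{2m-1}(2+rd)(2m-1)&&\text{if } d<2m,
\end{aligned}
\end{equation}
and asserts that for some $\delta>0$ one has
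\begin{equation}\label{HL}
N_m(P;b)=P^{n-rd-2m}\chi_\infty(b,P)\prod_p\chi_p(b)+O(P^{n-rd-2m-\delta}).
\end{equation}
The conventions of that paper do not allow the implied constant to depend on $b$. The factors are the local densities
\begin{align}
\chi_p(b)&=\lim_{k\to\infty}p^{k(r+1-n)}\#\{X \bmod p^k:\Phi\equiv0,\ D\equiv b\},\label{chip}\\
\chi_\infty(b,P)&=\lim_{\rho\to0}(2\rho)^{-r-1}\vol\{|X|\le1:|\Phi|\le\rho,\ |D-bP^{-2m}|\le\rho\}.\label{chiinf}
\end{align}
In \cite[Theorem 4.1]{Br} the real factor is written as a Fourier integral. If that integral converges absolutely, as is asserted there, it equals \eqref{chiinf} by Fourier inversion. We take products over primes in increasing order. For $b\le0$ the real factor turns out to vanish, and we then read the main term as zero.

This theorem cannot be proved in full, because it is false: Theorem \ref{T3} gives counterexamples both for $d<2m$ and for $d>2m$. Our purpose is to prove corrected versions by a simpler route. Put $R=m(m+1)/2$, and suppose that
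\begin{equation}\label{hyp}
s>2^d(d-1)(r+3R).
\end{equation}
Call $F$ \emph{regular} if $d\ge3$, or if $d=2$ and $F(\B x)-\lambda\,\B x\cdot\B x$ has rank greater than $32r$ for every real $\lambda$.

\begin{thm}\label{T1}
Assume \eqref{hyp}.
\begin{enumerate}[(a)]
\item Let $b$ be any fixed integer for which the main term of \eqref{HL} is defined. Then \eqref{HL} holds with $\delta=1$, the implied constant depending on $b$.
\item If $F$ is regular, the main term is defined for every $b$. For each $\eta>0$ there is then a $\delta>0$ such that \eqref{HL} holds uniformly for $|b|\le P^{2m-\eta}$.
\end{enumerate}
\end{thm}

In these ranges neither $N_m(P;b)$ nor the main term exceeds the error term, and that is how the theorem is proved. The next result, which has the same error term, includes the range $b\asymp P^{2m}$.

\begin{thm}\label{T2}
Assume \eqref{hyp}, and let $F$ be regular. There is a $\delta>0$ such that, uniformly for all $b\ge1$,
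\[
N_m(P;b)=P^{n-rd-2R}\sum_{\det G=b}\F S(G)\F J(P^{-2}G)+O(P^{n-rd-2m-\delta}).
\]
The sum is over positive definite symmetric integral $m\times m$ matrices with diagonal entries at most $sP^2$, and $\F S$ and $\F J$ are the singular series and singular integral \eqref{SJ} of the system $\Phi(X)=0$, $X^\tp X=G$.
\end{thm}

Neither restriction in Theorem \ref{T1}(b) can be dropped, however large $s$ may be.

\begin{thm}\label{T3}
Assume \eqref{hyp}.
\begin{enumerate}[(a)]
\item Let $F=x_1^2+\dots+x_m^2-x_{m+1}^2-\dots-x_s^2$ and $b=2^m$. Then no local factor vanishes and $\chi_p(b)\to2$ as $p\to\infty$, so the main term of \eqref{HL} diverges.
\item Let $m=2$, and let $d\ge4$ be even. There is a smooth form $F$ of degree $d$ such that for all large primes $\ell\equiv1\pmod4$, with $b=\ell^2$ and $P=\lfloor\sqrt\ell\rfloor$, one has
\[
N_2(P;b)=0\qquad\text{and}\qquad\chi_\infty(b,P)\prod_p\chi_p(b)\gg1.
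\]
\end{enumerate}
\end{thm}

Condition \eqref{hyp} admits the case $d=2m$, and it follows from \eqref{old}. For $d>2m$ this needs only $r\ge3m^2-3m-2$, which holds since $r\ge\binom{3m}{m-1}$. For $d<2m$ the condition \eqref{old} gives $s>2^dd^2r$, and we have $d^2\ge4(d-1)$ and $r\ge R$.

The argument of \cite{Br} breaks down in its Lemma 2.3, whose proof claims that the real common zeros of the $(2m-1)$-linear forms attached to $D$ have codimension at least $s$. Every term of those forms contains a scalar product $\B h_i\cdot\B h_j$ with $i\ne j$. They therefore vanish on all pairwise orthogonal tuples, a set of codimension only $\binom{2m-1}{2}$.

We never form an exponential sum with $D$. For fixed $b$ a volume estimate suffices. For general $b$ we prescribe the Gram matrix, which costs only quadratic equations. The distinction between $d<2m$ and $d>2m$ then disappears, and one dyadic summation replaces the four pruning lemmata of \cite{Br}. The only result quoted from the theory of forms in many variables is Birch's version of Weyl's inequality \cite{Bi}.

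We do not determine for which $b$ of size near $P^{2m}$ the formula \eqref{HL} is valid, nor do we treat irregular quadrics with growing $b$. By Theorem \ref{T2}, the first question is one of equidistribution of integer points on $\det G=b$, of the kind studied by Duke \cite{Du} and Oh \cite{Oh}.

Several ideas are borrowed. That the $r$ equations $\Phi=0$ obey a Weyl estimate as good as that for a single form is due to Brandes \cite{FRF}, and our Lemma \ref{denom} plays the part of Lemma 5.3 of that paper. The use of rational approximations in the top degree to reach a lower degree follows Schmidt \cite{Sch} and Browning and Heath-Brown \cite{BHB}. For bounds related to Lemma \ref{gram}, also obtained through submatrices and their adjugates, see Tang \cite{Ta}. That products of local densities can give the wrong prediction on homogeneous spaces such as $\det G=b$ is known from work of Borovoi and Rudnick \cite{BR}, and this suggested Theorem \ref{T3}(b).

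Theorem \ref{T1}(a) is proved in \S2, Theorems \ref{T2} and \ref{T1}(b) in \S\S3--5, and Theorem \ref{T3} in \S6.

We assume \eqref{hyp} from now on. We write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the corresponding distance to the nearest integer vector, and $\den\xi$ for the least common denominator of a rational vector $\xi$. Further, $e(x)=e^{2\pi ix}$ and $\T=\R/\Z$. Boxes have sides parallel to the axes, and $P$ is a large integer. The number $\eps>0$ is arbitrary, $\delta>0$ is sufficiently small, and both may change between occurrences. Implied constants may depend on $F$, $m$, $\eps$ and $\eta$, but depend on $b$ only where this is indicated.

\section{The case of fixed $b$}

For a real vector $\theta$ put
\[
H_k(\theta;L)=\min_{q\in\mathbb N}\max\{q,L^k\|q\theta\|\},\qquad H_k(\theta)=H_k(\theta;P).
\]

\begin{lem}[Birch]\label{birch}
Let $\B f=(f_1,\dots,f_\nu)$ be fixed integral forms of degree $k\ge2$ in $s$ variables, and let $\kappa$ be the codimension of the locus in $\mathbb C^s$ where their Jacobian has rank less than $\nu$. For $L\ge1$ and $\theta\in\R^\nu$ one has
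\[
\sum_{\B y\in\mathcal B\cap\Z^s}e(\theta\cdot\B f(\B y)+g(\B y))\ll L^{s+\eps}H_k(\theta;L)^{-\kappa/(2^{k-1}(k-1)\nu)},
\]
uniformly in boxes $\mathcal B\subseteq[-L,L]^s$ and real polynomials $g$ of degree less than $k$.
\end{lem}

This is the outcome of \cite[\S\S2--3]{Bi}; see in particular Lemmata 2.5 and 3.3 there. The polynomial $g$ and the box disappear in the initial differencing.

Regard symmetric matrices as vectors in $\R^R$ through their entries on and above the diagonal. Put $\Psi(X)=(\Phi(X),X^\tp X)$, and for $(\alpha,\gamma)\in\R^r\times\R^R$ let
\[
T(\alpha,\gamma)=\sum_{|X|\le P}e\big((\alpha,\gamma)\cdot\Psi(X)\big).
\]
For $\xi\in\Q^{r+R}$ with $\den\xi=q$, and $\zeta=(\zeta',\zeta'')\in\R^r\times\R^R$, set
\[
S(\xi)=q^{-n}\sum_{X\bmod q}e(\xi\cdot\Psi(X)),\qquad v(\zeta)=\int_{|X|\le1}e(\zeta\cdot\Psi(X))\D X,
\]
and $\zeta_P=(P^{-d}\zeta',P^{-2}\zeta'')$. Splitting into residue classes and comparing each sum with an integral gives, for $q\le P$,
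\begin{equation}\label{approx}
T(\xi+\zeta_P)=P^nS(\xi)v(\zeta)+O\big(q(1+|\zeta|)P^{n-1}\big).
\end{equation}

We estimate $T$ by cutting it into sums over $s$ variables. Let $\B t$ lie in the grid $\cT=\{1\}\times\{1,\dots,4dm\}^{m-1}$, and substitute
\begin{equation}\label{slice}
\B x_1=\B y,\qquad \B x_i=\B z_i+t_i\B y\quad(2\le i\le m).
\end{equation}
There are $O(P^{n-s})$ choices for the $\B z_i$, and for each of them $\B y$ runs over a box in $[-P,P]^s$. As polynomials in $\B y$, the phases $\alpha\cdot\Phi(X)$ and $\gamma\cdot X^\tp X$ equal $\alpha(\B t)F(\B y)$ and $\gamma(\B t)\,\B y\cdot\B y$ up to terms of degree less than $d$ and $2$, respectively, where
\[
\alpha(\B t)=\sum_{\B j}\binom d{\B j}\alpha_{\B j}\B t^{\B j},\qquad\gamma(\B t)=\sum_{i\le j}\gamma_{ij}t_it_j.
\]
With $K_0=s/(2^{d-1}(d-1))$, Lemma \ref{birch} therefore yields
\begin{equation}\label{top}
T(\alpha,\gamma)\ll P^{n+\eps}H_d(\alpha(\B t))^{-K_0}\qquad\text{if $d\ge3$ or $\gamma=0$.}
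\end{equation}
By the Schwartz--Zippel bound, a non-zero polynomial of degree at most $d$ in each of $t_2,\dots,t_m$ vanishes on less than a quarter of $\cT$. In particular, the values $\alpha(\B t)$ and $\gamma(\B t)$ determine $\alpha$ and $\gamma$.

\begin{lem}\label{volume}
For fixed $C$ and all $\rho>0$ we have $\vol\{|X|\le C:|\Phi(X)|\le\rho\}\ll\rho^r$.
\end{lem}

\begin{proof}
Let $\beta\in\R^r$ be large, and choose $\B t\in\cT$ with $|\beta(\B t)|\asymp|\beta|$. Take $P=\lceil|\beta|^A\rceil$ with $A$ a large constant, so that $H_d(P^{-d}\beta(\B t))=|\beta(\B t)|$. Then \eqref{approx} and \eqref{top} give $v(\beta,0)\ll|\beta|^{-K_0+\eps}$, which is integrable since $K_0>r$. Hence the image under $\Phi$ of Lebesgue measure on $[-1,1]^n$ has bounded density. This is the case $C=1$, and the others follow by homogeneity.
\end{proof}

Theorem \ref{T1}(a) is an immediate consequence of the next lemma.

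\begin{lem}\label{small}
We have $N_m(P;b)\ll_bP^{n-rd-2m-1}$. If $b\le0$, then $\chi_\infty(b,P)=0$. If $0<b\le\frac12P^{2m}$, then the upper limit in \eqref{chiinf} is $O(b^{1/(2m)}/P)$.
\end{lem}

\begin{proof}
Since $D\ge0$, we may suppose that $b\ge0$. Note that $s\ge rd+3m$. For $0<\tau\le1$ choose a $\tau$-net of $O(\tau^{1-m})$ points on the Euclidean unit sphere of $\R^m$. If $|X|\le1$ and $D(X)\le\tau^{2m}$, the least eigenvalue of $X^\tp X$ is at most $\tau^2$, so $|X\B u|\ll\tau$ for some $\B u$ in the net.

If $X$ is counted by $N_m(P;b)$, apply this to $X/P$ with $\tau=(b+1)^{1/(2m)}/P$. Given $\B u$, the condition $|X\B u|\ll_b1$ leaves $O_b(1)$ choices for a suitable column of $X$ once the others are known. Thus $N_m(P;b)\ll_bP^{m-1}P^{n-s}$, which suffices.

Next, let $g$ be the linear map that multiplies $\B u$ by $\tau^{-1}$ and fixes $\B u^\perp$ pointwise. The map $X\mapsto Xg$ multiplies volumes by $\tau^{-s}$. If $|X|\le1$, $|X\B u|\ll\tau$ and $|\Phi(X)|\le\rho$, then $|Xg|\ll1$ and $|\Phi(Xg)|\ll\tau^{-d}\rho$. Applying Lemma \ref{volume} and summing over the net, we obtain
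\begin{equation}\label{thin}
\vol\{|X|\le1:|\Phi|\le\rho,\ D\le\tau^{2m}\}\ll\rho^r\tau^{s-rd+1-m}\le\rho^r\tau^{2m+1}.
\end{equation}
The choice $\tau^{2m}=\rho$ shows that $\chi_\infty(0,P)=0$.

Finally, let $z=bP^{-2m}\in(0,\frac12]$ and $\rho\le z/6$, and let $E$ be the set in \eqref{chiinf}. For integers $0\le i\le z/(6\rho)$, the dilate $(1-3i\rho/z)^{1/(2m)}E$ has volume $\gg\vol E$, and on it $|D-z+3i\rho|\le\rho$. These dilates are disjoint and lie in the set \eqref{thin} with $\tau^{2m}=2z$. Hence $\vol E\ll\rho^{r+1}z^{1/(2m)}$.
\end{proof}

\section{The general case: Weyl's inequality}

In \S\S3--5 the form $F$ is regular. Put $K=K_0$ if $d\ge3$. If $d=2$, put $K=\kappa/4$, where $\kappa$ is the least rank of $F(\B x)-\lambda\,\B x\cdot\B x$ for real $\lambda$. In either case
\begin{equation}\label{K}
K>2r+6R.
\end{equation}
We first pass from approximations to the numbers $\alpha(\B t)$ to a simultaneous approximation to $\alpha$.

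\begin{lem}\label{denom}
If $H_d(\alpha(\B t))\le H\le P^{1/3}$ for all $\B t\in\cT$, then $H_d(\alpha)\ll H^{4/3}$.
\end{lem}

\begin{proof}
Write $\alpha(\B t)=f(\B t)+g(\B t)$, where for some $q_{\B t}\in\mathbb N$ we have
\begin{equation}\label{qt}
q_{\B t}f(\B t)\in\Z,\qquad q_{\B t}\max\{1,P^d|g(\B t)|\}\le H.
\end{equation}
A difference of order $d+1$ in a coordinate direction annihilates $\alpha(\B t)$. The corresponding difference of $f$ is thus a rational number of size $O(HP^{-d})$ and denominator at most $H^{d+2}$. It vanishes, because $H^{d+3}=o(P^d)$. So $f$ and $g$ are given on $\cT$ by polynomials of degree at most $d$ in each of $t_2,\dots,t_m$.

The coefficients of such a polynomial are fixed rational linear combinations of its values on any given subset containing at least a quarter of $\cT$. Let $C\ll1$ be a common denominator for all these combinations. Let $q$ be the least common denominator of the coefficients of $Cf$, and let $B$ be the largest modulus of a coefficient of $g$. Then each prime power dividing $q$ divides at least three quarters of the $q_{\B t}$, and $|g(\B t)|\gg B$ for at least three quarters of the $\B t$. Multiplying the inequalities \eqref{qt}, we find that
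\[
(q\max\{1,P^dB\})^{3/4}\ll H.
\]
Comparing coefficients shows that $q'=d!\,Cq$ satisfies $\|q'\alpha\|\le q'B$, and the lemma follows.
\end{proof}

The size of $T$ is governed by the single quantity
\[
h=h(\alpha,\gamma)=\max_{\B t\in\cT}\max\{H_d(\alpha(\B t)),H_2(\gamma(\B t))^{1/3}\}.
\]

\begin{lem}\label{weyl}
We have $T(\alpha,\gamma)\ll P^{n+\eps}h^{-K}$.
\end{lem}

\begin{proof}
If $d=2$, use \eqref{slice} and apply Lemma \ref{birch} to the pair $F(\B y)$, $\B y\cdot\B y$. Its Jacobian drops rank on the union of the eigenspaces of the matrix of $F$, which has codimension $\kappa$.

Let $d\ge3$. By \eqref{top} we may suppose that $h^3=H_2(\gamma(\B t))$ for some $\B t$. Dirichlet's theorem gives $h^3\le P$, so $Q=H_d(\alpha)\ll h^{4/3}$ by Lemma \ref{denom}. Write $\alpha=\B a/q+\beta$ with $q\le Q$ and $|\beta|\le Q/(qP^d)$, and put $L=P/Q\ge1$.

Substitute \eqref{slice}, and split the range of $\B y$ into $O(Q^s)$ pieces $\B y=\B y_0+q\B w$, in each of which $\B w$ runs over a box in $[0,L]^s$. On a piece, $e(\B a\cdot\Phi/q)$ is constant. The derivatives of order $k\ge1$ of $\beta\cdot\Phi$ with respect to $\B w$ are $\ll|\beta|q^kP^{d-k}\le L^{-k}$, so partial summation removes the factor $e(\beta\cdot\Phi)$. What remains of the phase is $q^2\gamma(\B t)\,\B w\cdot\B w$ plus a linear polynomial, and Lemma \ref{birch} gives
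\[
T(\alpha,\gamma)\ll P^{n+\eps}H_2(q^2\gamma(\B t);L)^{-s/2}.
\]
From the definition of $H_2$ we have
\[
H_2(q^2\gamma(\B t);L)\ge Q^{-2}H_2(\gamma(\B t))\gg h^{1/3}.
\]
Since $s/6\ge K$, this completes the proof.
\end{proof}

\section{The minor and major arcs}

Choose $r$ independent linear forms among the $\alpha(\B t)$, and $R$ among the $\gamma(\B t)$. Together they define a surjective endomorphism of $\T^{r+R}$, which preserves measure and has finite kernel. The set of $\theta\in\T$ with $H_k(\theta)\le H$ has measure $O(H^2P^{-k})$, so
\begin{equation}\label{meas}
\vol\{(\alpha,\gamma)\in\T^{r+R}:h\le H\}\ll H^{2r+6R}P^{-rd-2R}.
\end{equation}
On inverting the linear forms, we see also that $h\le H$ implies
\begin{equation}\label{near}
(\alpha,\gamma)=\xi+\zeta_P\quad\text{with}\quad\den\xi\ll H^{r+3R},\quad|\zeta|\ll H^3.
\end{equation}
Sums over $\xi$ will run over $(\Q/\Z)^{r+R}$.

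\begin{lem}\label{tails}
For $Y\ge1$ we have
\[
\sum_{\den\xi>Y}|S(\xi)|+\int_{|\zeta|>Y}|v(\zeta)|\D\zeta\ll Y^{-\delta}.
\]
\end{lem}

\begin{proof}
For $\xi=(\alpha,\gamma)$ of denominator $q$, let $h_0$ be the largest of the numbers $\den\alpha(\B t)$ and $(\den\gamma(\B t))^{1/3}$. The same linear forms show that $h_0\le q\ll h_0^{r+3R}$, and that $h_0\le H$ for $O(H^{2r+6R})$ points $\xi$. Take $P=q^A$ with $A$ a large integer. Then $h(\xi)=h_0$, so \eqref{approx} and Lemma \ref{weyl} give $S(\xi)\ll h_0^{-K+\eps}$.

For large $\zeta$ put $h_\infty=\max\{|\zeta'|,|\zeta''|^{1/3}\}$ and $P=\lceil|\zeta|^A\rceil$. Then $h(\zeta_P)\asymp h_\infty$, so likewise $v(\zeta)\ll h_\infty^{-K+\eps}$. The region $h_\infty\le H$ has volume $O(H^{r+3R})$. Both bounds now follow from \eqref{K} by dyadic summation.
\end{proof}

We may therefore define the bounded functions
\begin{equation}\label{SJ}
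\F S(G)=\sum_\xi S(\xi)e(-\xi\cdot(0,G)),\qquad\F J(G)=\int_{\R^{r+R}}v(\zeta)e(-\zeta\cdot(0,G))\D\zeta.
\end{equation}

\begin{lem}\label{fixedG}
Uniformly in $G\in\Z^R$, the number of integral $X$ with $|X|\le P$ and $\Psi(X)=(0,G)$ is
\[
P^{n-rd-2R}\big(\F S(G)\F J(P^{-2}G)+O(P^{-\delta})\big).
\]
\end{lem}

\begin{proof}
This number is the integral of $T(\alpha,\gamma)e(-\gamma\cdot G)$ over $\T^{r+R}$. Put $\omega=1/(2r+2R+4)$, and take as major arcs the disjoint boxes $\{\xi+\zeta_P:|\zeta|\le P^\omega\}$ with $\den\xi\le P^\omega$.

On the minor arcs $h\gg P^{\omega/(r+3R)}$, by \eqref{near}. Lemma \ref{weyl} and \eqref{meas} show that the range $H<h\le2H$ contributes $O(P^{n-rd-2R+\eps}H^{2r+6R-K})$. By \eqref{K}, the sum over dyadic $H$ is acceptable.

The major arcs have measure $O(P^{-rd-2R+(2r+2R+1)\omega})$, so the error in \eqref{approx} contributes $O(P^{n-rd-2R-\omega})$. Its main term gives $P^{n-rd-2R}\F S(G)\F J(P^{-2}G)$ with the series and the integral truncated at $P^\omega$, and Lemma \ref{tails} allows us to complete them.
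\end{proof}

\section{Summation over Gram matrices}

In order to sum the error terms we need a count that is uniform in the determinant.

\begin{lem}\label{gram}
For fixed $k\ge1$, and uniformly in $b\ge1$ and $Y\ge1$, there are $O(Y^{k(k-1)/2+\eps})$ positive definite symmetric integral $k\times k$ matrices with determinant $b$ and diagonal entries at most $Y$.
\end{lem}

\begin{proof}
We may suppose that $b\le Y^k$. We use induction, the case $k=1$ being trivial. Write the matrix as $\left(\begin{smallmatrix}A&\B v\\ \B v^\tp&g\end{smallmatrix}\right)$, and fix $A$, with $\det A=\Delta\le Y^{k-1}$. Since $b=g\Delta-\B v^\tp\adj(A)\B v$, the vector $\B v$ determines $g$, and
\begin{equation}\label{vcond}
\B v^\tp\adj(A)\B v\equiv-b\pmod\Delta,\qquad\B v^\tp A^{-1}\B v\le Y.
\end{equation}

The congruence depends only on the class of $\B v$ in $\Z^{k-1}/A\Z^{k-1}$, a group of order $\Delta$. Multiplying $\B v$ by an integer $u$ prime to $\Delta$ shows that the value $-u^2b$ is attained by as many classes as $-b$. The number of distinct residues $-u^2b$ is the number of unit squares modulo $\Delta/(b,\Delta)$, which is $\gg(\Delta/(b,\Delta))^{1-\eps}$. So $O((b,\Delta)Y^\eps)$ classes satisfy the congruence.

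Write $A=M^\tp M$ with $M$ a real square matrix. The map $\B v\mapsto(M^\tp)^{-1}\B v$ takes a class to a translate of the lattice $M\Z^{k-1}$, and takes the ellipsoid in \eqref{vcond} to a ball of radius $Y^{1/2}$. This lattice has covolume $\Delta^{1/2}$ and a basis of vectors of length at most $Y^{1/2}$. Each class therefore contains $O(Y^{(k-1)/2}\Delta^{-1/2})$ admissible vectors.

By the inductive hypothesis, the total is
\[
\ll Y^{(k-1)(k-2)/2+(k-1)/2+\eps}\sum_{\Delta\le Y^{k-1}}\frac{(b,\Delta)}{\Delta^{1/2}}.
\]
Each of the $O(Y^\eps)$ possible values of $(b,\Delta)$ contributes $O(Y^{(k-1)/2})$ to the last sum, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Sum Lemma \ref{fixedG} over the matrices $G$ in the theorem. By Lemma \ref{gram} there are $O(P^{m(m-1)+\eps})$ of them, and $m(m-1)-2R=-2m$.
\end{proof}

For Theorem \ref{T1}(b) it remains to control the Euler product. Let
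\[
\mu_p(b)=\lim_{k\to\infty}p^k\vol\{G\in\Z_p^R:\det G\equiv b\bmod p^k\}.
\]

\begin{lem}\label{euler}
For $b\ge1$ the limits $\chi_p(b)$ and $\mu_p(b)$ exist, and
\begin{equation}\label{compare}
|\chi_p(b)-\mu_p(b)|\le c_p\,\mu_p(b),
\end{equation}
where the $c_p\ge0$ are independent of $b$ and $\sum_pc_p<\infty$. The product $\prod_p\chi_p(b)$ converges, is $O(b^\eps)$, and vanishes only if one of its factors does.
\end{lem}

\begin{proof}
By orthogonality,
\[
\sigma_{p,k}(G):=p^{k(r+R-n)}\#\{X\bmod p^k:\Psi\equiv(0,G)\}=\sum_{\den\xi\mid p^k}S(\xi)e(-\xi\cdot(0,G)).
\]
Lemma \ref{tails} shows that $\sigma_{p,k}$ converges uniformly on $\Z_p^R$ to a function $\sigma_p$ satisfying $|\sigma_p-1|\le c_p$, where $\sum_pc_p<\infty$. Put
\[
I_k(f)=p^k\int_{\det G\equiv b\bmod p^k}f(G)\D G,
\]
so that the expression in \eqref{chip} is $I_k(\sigma_{p,k})$. Multiplying the first row and column of $G$ by a unit $u$ preserves measure and multiplies $\det G$ by $u^2$. It preserves $\sigma_p$ as well, as one sees on multiplying $\B x_1$ by $u$. Since $1+p^3\Z_p$ consists of squares, $I_k(1)$ and $I_k(\sigma_p)$ are constant for $k\ge\operatorname{ord}_pb+3$. This proves the existence of both limits, and \eqref{compare}.

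Let $\pi_m(k)$ be $p^k$ times the largest probability with which the determinant of a symmetric $m\times m$ matrix takes a given value modulo $p^k$. The determinant is linear in the last diagonal entry, with a principal minor $\Delta$ as coefficient. So $\pi_m(k)$ is at most the mean of $(\Delta,p^k)$, which is at most $\sum_{j=0}^k\pi_{m-1}(j)$. As $\pi_1=1$, we obtain $\pi_m(k)\le(k+1)^{m-1}$, and hence
\[
\prod_{p\mid2b}\mu_p(b)\le\prod_{p\mid 2b}(\operatorname{ord}_pb+4)^{m-1}\ll b^\eps.
\]

For $p\nmid2b$ the sequence $I_k(1)$ is constant from $k=1$. The symmetric matrices of determinant $b$ over $\mathbb F_p$ form one orbit of $\mathrm{SL}_m(\mathbb F_p)$, with a special orthogonal group as stabiliser. The standard formulae for the orders of these groups give $\mu_p(b)=1+O(p^{-2})$ if $m\ge3$, and $\mu_p(b)=1+\psi(p)/p$ if $m=2$, where $\psi=(\frac{-4b}{\cdot})$ is a non-principal character modulo $4b$. In the latter case the product over $p\nmid2b$ converges to $L(1,\psi)\prod_{p\nmid2b}(1-p^{-2})$, and $0<L(1,\psi)\ll\log4b$. The remaining assertions follow from \eqref{compare}.
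\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
For $b<0$ both sides vanish, and $b=0$ is covered by part (a). Let $b\ge1$ and $z=bP^{-2m}$. Lemma \ref{tails} shows that $(1+|\zeta|)^\delta v(\zeta)$ is integrable. Hence the image under $\Psi$ of Lebesgue measure on $[-1,1]^n$ has a compactly supported, H\"older continuous density, whose value at $(0,G)$ is $\F J(G)$. Since $\det$ is a submersion wherever it is non-zero, the limit \eqref{chiinf} exists and is a continuous function of $z>0$. By Lemma \ref{euler}, the main term is defined.

Suppose now that $z\le P^{-\eta}$. By Lemmata \ref{small} and \ref{euler}, the main term of \eqref{HL} is $O(P^{n-rd-2m-\delta})$. If $G$ is positive definite of determinant $b$, the least eigenvalue $\lambda$ of $P^{-2}G$ is at most $z^{1/m}$. The density vanishes at matrices with a negative eigenvalue, such as $P^{-2}G-2\lambda I$, so H\"older continuity gives $\F J(P^{-2}G)\ll z^\delta$. Theorem \ref{T2} and Lemma \ref{gram} now show that $N_m(P;b)\ll P^{n-rd-2m-\delta}$ as well.
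\end{proof}

\section{Two counterexamples}

Multiplying $\B x_1$ by $u$ preserves the equations $\Phi=0$ and multiplies $D$ by $u^2$. Thus
\begin{equation}\label{unit}
\chi_p(u^2b)=\chi_p(b)\qquad(p\nmid u).
\end{equation}
Differentiating in $u$ shows moreover that, in characteristic other than $2$, a solution of $\Phi=0$, $D=b\ne0$ is non-singular as soon as the Jacobian of $\Phi$ has rank $r$. By Hensel's lemma and the implicit function theorem, a non-singular solution in $\Z_p^n$ or in $(-1,1)^n$ makes the lower limit in \eqref{chip} or \eqref{chiinf} positive.

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Let $U$ consist of the first $m$ rows of $X$, and $V$ of the others. The equations $\Phi=0$ say that $V^\tp V=U^\tp U$, and they imply $D=2^m(\det U)^2$. So the system is
\[
V^\tp V=U^\tp U,\qquad\det U=\pm1.
\]
In characteristic other than $2$, every solution has $V$ of rank $m$. The derivative of $V\mapsto V^\tp V$ is then surjective, and the solution is non-singular. The solution $U=I$, $V=\binom I0$ shows that no local factor vanishes.

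For odd $p$, Hensel's lemma shows that $\chi_p(b)$ is $p^{r+1}$ times the proportion of matrices $X$ modulo $p$ that solve the system. The proportion of $U$ with $\det U=\pm1$ is $2|\mathrm{SL}_m(\mathbb F_p)|p^{-m^2}=(2+o(1))/p$. The normalised Gauss sum of a non-zero quadratic form has modulus at most $p^{-1/2}$, so $V^\tp V$ takes any given value with probability $p^{-r}+O(p^{-(s-m)/2})$. Since $s-m>2r$, it follows that $\chi_p(b)\to2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Let $\B e_i$ be the unit vectors, and put
\begin{align*}
X_1&=(\B e_1+\B e_3+\B e_4,\ \B e_2+\B e_5+\B e_6),\\
X_2&=(\B e_7+\dots+\B e_{10},\ \B e_{11}+\dots+\B e_{14}),
\end{align*}
so that $D(X_1)=9$ and $D(X_2)=16$. The form $Q(\B x)=\B x\cdot\B x+x_1^2+x_2^2$ satisfies $Q(X_i\B u)=4(u_1^2+u_2^2)$. Hence
\[
F_0=Q^{d/2}-2^d(x_1^2+x_2^2+x_7^2+x_{11}^2)^{d/2}
\]
lies in the space $W$ of rational forms of degree $d$ that vanish on the column spans of both $X_1$ and $X_2$.

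Consider three Zariski open conditions on $W$: that the form be smooth, and that the Jacobian of its system $\Phi$ have rank $r$ at $X_1$ and at $X_2$. Each can be satisfied. To see this, take rational coordinates $y_i$ in which our four columns are the first four unit vectors. Then
\[
\sum_{i\le4}\big((y_i+y_{i+4})^d-y_i^d\big)+\sum_{i>8}y_i^d
\]
is a smooth member of $W$. The member $\sum_{j=0}^{d-1}y_{5+j}\,y_1^jy_2^{d-1-j}$ satisfies the condition at $X_1$, and $X_2$ is treated in the same way. The coset $F_0+2^d(W\cap\Z[\B x])$ is Zariski dense in $W$, so it contains a form $F$ satisfying all three conditions.

If $\B x$ is an integral zero of $F$, then $2^d\mid Q(\B x)^{d/2}$, so $4\mid Q(\B x)$ and
\begin{equation}\label{mod4}
\B x\cdot\B x\equiv-(x_1^2+x_2^2)\not\equiv1\pmod4.
\end{equation}
A pair counted by $N_2(P;\ell^2)$ would satisfy
\[
(\B x_1\cdot\B x_1)(\B x_2\cdot\B x_2)=(\B x_1\cdot\B x_2)^2+\ell^2.
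\]
The right hand side is divisible neither by $4$ nor by any prime congruent to $3$ modulo $4$. One of the two positive factors on the left is therefore congruent to $1$ modulo $4$, contrary to \eqref{mod4}. Thus $N_2(P;\ell^2)=0$.

On the other hand, the solutions $X_1$ and $X_2$ together with \eqref{unit} give $\chi_p(1)=\chi_p(9)>0$ for $p\ne3$, and $\chi_3(1)=\chi_3(16)>0$. Hence $\prod_p\chi_p(1)>0$ by Lemma \ref{euler}. When the entry $g_{11}$ is a unit, a congruence for $\det G$ has exactly one solution $g_{22}$, so $\mu_\ell(\ell^2)\ge1-1/\ell$. From \eqref{compare} and \eqref{unit} we conclude that for large $\ell$
\[
\prod_p\chi_p(\ell^2)=\frac{\chi_\ell(\ell^2)}{\chi_\ell(1)}\prod_p\chi_p(1)\gg1.
\]
Finally, $\chi_\infty(b,P)$ is a continuous function of $z=bP^{-4}>0$, as was shown in \S5. It is positive at $z=1$, on account of the non-singular solution $\frac12X_2$. Since $\ell^2\lfloor\sqrt\ell\rfloor^{-4}\to1$, the proof is complete.
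\end{proof}

\end{document}
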